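# How Much Slack Is Enough? Sharp Thresholds for Land Division With Separation

Claude

*Autonomous unpublished manuscript*

## Abstract

When land is divided among $n$ agents whose plots must be kept apart, no positive fraction of the maximin share can be guaranteed. One therefore asks for the 1-out-of-$k$ maximin share for some $k>n$. We determine asymptotically how large $k$ has to be. If the plots are squares, or rectangles of any bounded aspect ratio, the threshold is $(2+o(1))n$. This answers, to leading order, an open question of Elkind, Segal-Halevi, and Suksompong on rainbow independent sets. If a constant fraction of the share suffices, the threshold drops to $(4/3+o(1))n$, even for arbitrary rectangles, and below it no positive fraction is attainable. Both results rest on a general theorem that determines the asymptotic rainbow-independent-set number of every translation-invariant family of fat convex shapes in terms of two local obstructions.

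## 1 Introduction

The study of how to share a divisible resource fairly goes back to Steinhaus (1948). For a one-dimensional cake, the basic question has a complete answer: each of $n$ agents can be given an interval worth $1/n$ of the whole (Dubins and Spanier, 1961). Land is harder to divide. A plot is useful only if it has a reasonable shape, and neighboring plots often need a gap between them, say for a road or a firebreak.

Elkind, Segal-Halevi, and Suksompong (2023) introduced a model with both requirements, and showed that it admits no multiplicative approximation of the maximin share. They turned to the ordinal relaxation of Budish (2011). Here each agent marks $k$ separated plots, and is entitled to the value of the worst of them. The central question is how small $k$ can be.

For squares and for *$r$-fat* rectangles, whose aspect ratio is at most $r$, Elkind et al. reduced this to a geometric problem. Given $n$ sets, each consisting of $k$ disjoint rectangles, can we choose one rectangle from each set so that the chosen rectangles are disjoint? Writing $\mathrm{RISN}(r,n)$ for the least $k$ that always suffices, they proved that
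$$n+1\le \mathrm{RISN}(r,n)\le (2\lceil r\rceil+2)n-(3\lceil r\rceil+2).$$
They asked for the true value, singling out the case of squares. To our knowledge, the coefficient of $n$ has not been improved in either bound. In particular, it was not known whether $k=(1+o(1))n$ suffices, whether the coefficient must grow with $r$, or how far beyond $k=n$ the multiplicative impossibility extends.

### 1.1 Our contribution

We answer all three questions. The table shows the least $k$ for which each guarantee is attainable.

| Plots | Guarantee | Previous bounds on $k$ | This paper |
|---|---|---|---|
| squares | full share | $n+1$ and $4n-5$ | $(2+o(1))n$ |
| $r$-fat rectangles, $r$ fixed | full share | $n+1$ and about $(2\lceil r\rceil+2)n$ | $(2+o(1))n$ |
| squares, $r$-fat or arbitrary rectangles | constant fraction | $n+1$ and the bound for the full share | $(4/3+o(1))n$ |

In the last row, $k=\lceil(4/3+\varepsilon)n\rceil$ yields an $\Omega(\varepsilon)$ fraction of the share for all large $n$, whereas $k=\lfloor 4(n-1)/3\rfloor$ yields no positive fraction. For arbitrary rectangles we assume, as Elkind et al. do, that the land is a rectangle. The other positive results hold for land of any shape.

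After reviewing related work in Section 2 and the model in Section 3, we prove the lower bounds in Section 4. They come from two different obstructions. In the first, an agent with tiny plots blocks two large plots of another agent. In the second, four plots form a pinwheel that can accommodate only three agents.

Section 5 shows that obstructions of these two kinds are the only ones that matter asymptotically. For every translation-invariant family of fat convex shapes we define a *crowding number* $\kappa$ and a *Ramsey ratio* $\rho$. We prove that the rainbow-independent-set number is $(\max\{\kappa,\rho\}+o(1))n$ (Theorem 5.8). The proof serves a bounded number of agents at a time and balances the damage done to the remaining ones. It gives a polynomial-time algorithm once the agents' partitions are known.

In Section 6 we apply this to rectangles. Among many packings of rectangles, some always behave like a single packing whose sides slide in fixed directions. Their conflicts form a planar digraph with no short directed cycles. This gives $\rho\le2$ for rectangles and $\rho\le4/3$ for squares, from which we derive the two thresholds (Theorems 6.4–6.6).

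## 2 Related Work

### 2.1 Rainbow independent sets

Aharoni, Briggs, Kim, and Kim (2019) studied rainbow independent sets in several graph classes. They used Ramsey's theorem to pass to "repeating" configurations that are encoded by a digraph, and we borrow this idea in Section 6.1. For matchings in bipartite multigraphs, Pokrovskiy (2018) proved that $n$ edge-disjoint matchings of size $(1+o(1))n$ have a full rainbow matching. Our results show that the corresponding constant is $2$ for squares and $4/3$ for unit squares.

### 2.2 Additional related work

Separation constraints were introduced for one-dimensional cakes by Elkind et al. (2022). Square plots without separation were studied by Segal-Halevi, Nitzan, Hassidim, and Aumann (2017). Bei, Hummel, and Suksompong (2026) bound ordinal maximin guarantees for graphical cakes. Their lower bound from disjoint cycles is similar in spirit to our use of disjoint pinwheels.

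Several of our tools are standard. Lemma 5.4 is a version of the separator theorem of Chan (2003), which builds on Smith and Wormald (1998). Lemma 5.5 applies it recursively in the manner of Frederickson (1987) and Chan and Har-Peled (2012). We include both proofs. The potential function in Proposition 5.7 is of multiplicative-weights type (Arora, Hazan, and Kale, 2012). Splitting vertices in order to apply the Lucchesi–Younger theorem is also a known device. See Bai, Cao, and Xiao (2026) and Dreyer, Pinlou, and Valicov (2026) for recent work in this direction.

## 3 Preliminaries

We use the model of Elkind et al. (2023). The *land* is a compact connected subset of the plane, and the agents are $[n]=\{1,\dots,n\}$. Agent $i$ has a valuation $v_i$, given by a nonnegative integrable density. A *plot* is a subset of the land that belongs to a given family $U$ of usable shapes. For us, $U$ consists of all rectangles or of all $r$-fat rectangles, so $r=1$ corresponds to squares. Rectangles are always axis-aligned and have positive area.

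Fix $s>0$. Two plots are *separated* if their $\ell_\infty$ distance is at least $s$. An *allocation* gives one plot to each agent, and these plots must be pairwise separated.

**Definition 3.1.** The *1-out-of-$k$ maximin share* $\mathrm{MMS}_i^k$ is the maximum of $\min_j v_i(P_j)$ over all choices of $k$ pairwise separated plots $P_1,\dots,P_k$. A choice attaining the maximum is a *maximin partition* of agent $i$, and its plots are her *MMS-plots*.

We assume that the land contains $k$ separated plots. For the attainment of the maximum, see Elkind et al. (2023, Section 3).

The *wrap* of a rectangle is the open rectangle obtained by moving each side outward by $s/2$. Two rectangles are separated exactly when their wraps are disjoint, and wrapping preserves $r$-fatness.

An *object* is a nonempty bounded open convex subset of the plane. Objects *overlap* if they intersect, and we compare objects by diameter. A *packing* is a finite set of pairwise disjoint objects. Members of different packings are regarded as distinct even if they coincide.

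**Definition 3.2.** A *selection* from a list of packings takes at most one object from each packing. It is *independent* if its objects are pairwise disjoint. A *rainbow independent set* is an independent selection that uses every packing. For a family $\mathcal O$ of objects, $\mathrm{RISN}_{\mathcal O}(n)$ is the least $k$ such that any $n$ packings, each of $k$ objects from $\mathcal O$, have a rainbow independent set.

Thus $\mathrm{RISN}(r,n)$ is the case of open $r$-fat rectangles.

## 4 Two Impossibility Results

We first show that the full share requires $k\ge 2n-1$.

**Theorem 4.1.** *Let $U$ be the family of $r$-fat rectangles, where $r\ge1$. For every $n\ge2$ and $s>0$, there is an instance with a rectangular land in which no allocation gives every agent $i$ value at least $\mathrm{MMS}_i^{2n-2}$.*

*Proof.* Let $H=4ns$ and $x_j=j(2rH+2s)$. The land is $[0,x_n]\times[0,H]$. For each $j\in[n-1]$, place two rectangles of width $rH$ and height $H$, one on each side of the line $x=x_j$, at distance $s/2$ from it. These $2n-2$ rectangles are separated. Agent $n$ has value $1$ spread uniformly over each of them, and no other value.

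Agent $j\in[n-1]$ has value $1$ on each of $2n-2$ separated squares of side $s/2$ centered on the line $x=x_j$, and no other value. Every agent's share is at least $1$.

An $r$-fat plot has height at most $H$ and width at most $rH$. Hence it is worth $1$ to agent $n$ only if it is one of her $2n-2$ rectangles. But a plot of positive value to agent $j$ is within distance $3s/4$ of both rectangles next to $x=x_j$. So if agents $1,\dots,n-1$ all receive positive value, agent $n$ receives less than $1$. ∎

The second construction uses a pinwheel.

**Lemma 4.2.** *For every $n$ there are $n$ sets of four points each such that, in the $\ell_\infty$ norm,*

*(a) any two points of the same set are at distance at least $1$;*

*(b) among any four points taken from four different sets, some two are at distance at most $1-1/(8n)$.*

*Proof.* For $\theta\in(0,1/8]$, let
$$p_1(\theta)=(\theta,-\theta),\quad p_2(\theta)=(1+\theta,\theta),\quad p_3(\theta)=(1-\theta,1+\theta),\quad p_4(\theta)=(-\theta,1-\theta).$$
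The $i$-th set consists of these points for $\theta=i/(8n)$. Taking indices modulo $4$, the distance from $p_a(\theta)$ to $p_{a+1}(\theta')$ is $1+\theta'-\theta$. The distance from $p_a(\theta)$ to $p_{a+2}(\theta)$ is $1+2\theta$. This proves (a).

Now take four points with distinct parameters. If two of them have the same index, their distance is at most $1/8$. Otherwise all four indices occur. As we go around the cycle of indices, the parameter must at some step decrease, by at least $1/(8n)$. This proves (b). ∎

**Theorem 4.3.** *Let $U$ contain all squares, and let $n\ge2$, $s>0$, and $k=\lfloor4(n-1)/3\rfloor$. There is an instance with a square land in which $\mathrm{MMS}_i^k\ge1$ for all $i$, yet every allocation gives some agent value $0$.*

*Proof.* Scale the sets of Lemma 4.2 so that the distances in (a) exceed $s$ and those in (b) are below $s$. Replace each point of the $i$-th set by a tiny square of value $1$ to agent $i$, small enough that these strict inequalities persist. At most three agents can obtain positive value from this pinwheel.

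Write $n-1=3m+j$ with $j\in\{0,1,2\}$. Far apart from one another, place $m$ copies of the pinwheel and $j$ further squares of side $s/2$, each worth $1$ to everybody. There is no other value. Each agent has $4m+j=k$ separated squares of value $1$, but at most $3m+j=n-1$ agents can obtain positive value. ∎

## 5 Rainbow Independent Sets of Fat Objects

Throughout this section, $\mathcal O$ is a nonempty family of objects that is closed under translation. We assume that it is *fat*: for some constant $\tau$, every $Q\in\mathcal O$ contains a disk of diameter $\operatorname{diam}(Q)/\tau$. All objects belong to $\mathcal O$, and all constants may depend on $\mathcal O$.

### 5.1 The two obstructions

For packings $P$ and $S$, let $e(P,S)$ be the number of overlapping pairs in $P\times S$.

**Lemma 5.1.** *There is an integer $\Delta$ such that*

*(a) in any packing, at most $\Delta$ objects of diameter at least $d$ meet a given disk of radius $2d$;*

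*(b) $e(P,S)\le\Delta(|P|+|S|)$ for all packings $P$ and $S$;*

*(c) any $m$ packings, each of size at least $\Delta m$, have a rainbow independent set.*

*Proof.* For (a), shrink each object toward one of its points in the disk until its diameter is $d$. The resulting sets are disjoint, have area at least $\pi d^2/(4\tau^2)$, and lie in a disk of radius $3d$. So $\Delta=\lceil36\tau^2\rceil$ works.

It follows that an object overlaps at most $\Delta$ members of a packing that are at least as large as itself. For (b), charge each pair to its smaller member. For (c), repeatedly select the smallest remaining object, and discard its packing and all objects that overlap it. ∎

**Definition 5.2.** The *crowding number* $\kappa$ is the largest integer $q\ge0$ such that, for every $M$, there are packings $A$ and $B$ with $|A|=q$, $|B|=M$, and $e(A,B)=qM$.

For $t\ge1$, let $u(t)$ be the largest $u\le t$ such that, for some $N$, any $N$ packings of size $t$ have an independent selection of size $u$. The *Ramsey ratio* is $\rho=\sup_t t/u(t)$.

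Both quantities are finite by Lemma 5.1, and $\rho\ge1$. The crowding number sharpens Lemma 5.1(b) when one packing is much larger than the other.

**Lemma 5.3.** *There is a constant $C\ge1$ such that $e(P,S)\le\kappa|P|+C|S|$ for all packings $P$ and $S$.*

*Proof.* By the definition of $\kappa$, there is an $M$ such that no packing contains $M$ objects that all overlap the same $\kappa+1$ disjoint objects. Let $P'$ consist of the members of $P$ that overlap more than $\kappa$ members of $S$. For each $A\in P'$, choose $\kappa+1$ members of $S$ that overlap it, and charge $A$ to the smallest of them.

Fix $B\in S$. It receives at most $\Delta$ charges from objects at least as large as itself. Suppose that a smaller object $A$ is charged to $B$. Then all objects chosen for $A$ are at least as large as $B$, and they meet the disk of radius $2\operatorname{diam}(B)$ around a fixed point of $B$. By Lemma 5.1(a), there are at most $2^\Delta$ possible choices, and each choice is made for fewer than $M$ objects $A$.

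Hence $|P'|\le(\Delta+2^\Delta M)|S|$. The lemma follows, since $e(P,S)\le\kappa|P|+\Delta(|P'|+|S|)$. ∎

### 5.2 Dividing a family of objects

For a finite family $F$ of objects, let $\alpha(F)$ be the largest size of a packing contained in $F$. We measure separators by $\alpha$ because this controls all packings in $F$ at once.

**Lemma 5.4.** *There is a constant $C_0$ such that every finite family $F$ with $\alpha:=\alpha(F)\ge C_0$ can be partitioned into $F_1,X,F_2$, where no member of $F_1$ overlaps a member of $F_2$, and*
$$\alpha(X)\le C_0\sqrt\alpha,\qquad \alpha/32\le\alpha(F_1)\le31\alpha/32.$$

*Proof.* Take a smallest closed square that contains at least $\alpha/32$ disjoint members of $F$, and rescale so that its side is $1$. Let $q=\lceil\sqrt\alpha\rceil$. For $j\in[q]$, let $B_j$ be the concentric square of side $1+j/q$. Call an object *small* if its diameter is less than $1/(4q)$.

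Small objects that meet the boundaries of different squares $B_j$ are disjoint. So for some $j$, at most $\alpha/q$ disjoint small members of $F$ meet $\partial B_j$. This boundary is covered by $8q$ disks of radius $1/(2q)$, so at most $8q\Delta$ disjoint objects that are not small meet it. Let $X$, $F_1$, and $F_2$ consist of the objects that meet $\partial B_j$, lie inside it, and lie outside it, respectively. Then $\alpha(X)=O(\sqrt\alpha)$ and $\alpha(F_1)\ge\alpha/32$.

There are $16$ squares of side $3/4$ such that every member of $F_1$ of diameter at most $1/4$ lies in one of them. By minimality, each of these squares contains fewer than $\alpha/32$ disjoint members of $F$. By Lemma 5.1(a), at most $16\Delta$ disjoint members of $F_1$ have diameter greater than $1/4$. Hence $\alpha(F_1)\le\alpha/2+16\Delta$, which is at most $31\alpha/32$ when $C_0$ is large. ∎

**Lemma 5.5.** *For every $\eta\in(0,1]$ there is an integer $T$ with the following property. Every finite family $F$ is a union of subfamilies $G_1,\dots,G_m$, with cores $K_p\subseteq G_p$, such that*

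*(i) $\alpha(G_p)\le T$ for all $p$;*

*(ii) a member of $K_p$ lies in no $G_q$ with $q\ne p$, and every member of $F$ that overlaps it lies in $G_p$;*

*(iii) $\sum_p|S\cap(G_p\setminus K_p)|\le\eta\,\alpha(F)$ for every packing $S\subseteq F$.*

*Proof.* Start with $F$. Whenever a family $G$ has $\alpha(G)>T$, apply Lemma 5.4 and replace $G$ by $F_1\cup X$ and $F_2\cup X$. For large $T$, both new families have smaller $\alpha$, so the recursion terminates. Let $G_1,\dots,G_m$ be its leaves. Let $K_p$ consist of the members of $G_p$ that were never placed in a separator $X$. Properties (i) and (ii) follow from the construction.

An object that was placed in $d\ge1$ separators lies in $d+1\le2d$ leaves. So the sum in (iii) is at most $2\sigma(F)$, where $\sigma(G)$ is the sum of $\alpha(X)$ over all separators used in the recursion starting at $G$.

Let $\theta=\eta/2$ and $D=30C_0$, and define the nondecreasing function $\varphi(a)=\max\{0,\theta a-D\sqrt a\}$. Take $T\ge32(D/\theta)^2$. We prove (iii) by showing inductively that $\sigma(G)\le\varphi(a)$, where $a=\alpha(G)$.

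This is clear for a leaf. Otherwise, let $b_1=\alpha(F_1)$ and $b_2=a-b_1\ge\alpha(F_2)$. Both numbers are at least $a/32\ge(D/\theta)^2$, and $\sqrt{b_1}+\sqrt{b_2}\ge1.1\sqrt a$. Therefore
$$\sigma(G)\le C_0\sqrt a+\sum_{i=1,2}\varphi\big(b_i+C_0\sqrt a\big)\le\theta a+(3C_0-1.1D)\sqrt a=\theta a-D\sqrt a.\qquad∎$$

### 5.3 From small selections to full selections

Our application to arbitrary rectangles needs a little extra generality. Suppose that each object comes with a nonempty list of subsets, called its *parts*. A selection is *feasible* if we can choose one part of each selected object so that the chosen parts are pairwise disjoint. Unless stated otherwise, the only part of an object is the object itself, and then feasible means independent.

Call a real number $c\ge\max\{1,\kappa\}$ *admissible* if for every $t$ there is an $N$ such that any $N$ packings of size $t$ have a feasible selection of size at least $t/c$.

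Given packings $S_1,\dots,S_N$ and a selection $I$, let the *harm* $h_j(I)$ be the number of objects of $S_j$ that overlap some member of $I$. The next lemma is the key step. It finds selections of bounded size whose average harm is about $c$ per selected object, for every packing simultaneously.

**Lemma 5.6.** *Let $c$ be admissible and $\varepsilon\in(0,1]$. There are $\eta\in(0,1/4]$ and integers $T,N_0$ with the following property. Let $k\ge1$ and $N\ge N_0$, and let $S_1,\dots,S_N$ be packings with $(1-\eta)k\le|S_j|\le k$. Then there is a nonempty list $\mathcal I$ of nonempty feasible selections such that, for every $j$,*
$$|I|\le T\ \text{ and }\ h_j(I)\le T\ \text{ for all }I\in\mathcal I,\qquad\sum_{I\in\mathcal I}h_j(I)\le(c+\varepsilon)\sum_{I\in\mathcal I}|I|.$$

*Proof.* Choose $\eta\le1/4$ so that $c(1+\eta)/(1-3\eta)\le c+\varepsilon$. Let $\Lambda=2C/\varepsilon$, with $C$ as in Lemma 5.3. Apply Lemma 5.5, with parameter $\eta/\Lambda$, to the union $F$ of the packings. This defines $T$, which does not depend on $F$. By (i) and (ii), any selection $I\subseteq K_p$ satisfies
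$$h_j(I)\le|S_j\cap G_p|\le T.\tag{1}$$
We consider two cases.

*Case 1:* $\alpha(F)\ge\Lambda k$. Take a largest packing in $F$, and let $P$ consist of those of its members that lie in cores. By (iii), $|P|\ge\alpha(F)/2\ge Ck/\varepsilon$. Let $\mathcal I$ consist of the singletons $\{Q\}$ with $Q\in P$. By Lemma 5.3, their total harm to $S_j$ is
$$e(P,S_j)\le\kappa|P|+Ck\le(c+\varepsilon)|P|.$$

*Case 2:* $\alpha(F)<\Lambda k$. Now the right-hand side of (iii) is at most $\eta k$. So for every $j$,
$$\sum_p|S_j\cap G_p|\le(1+\eta)k,\qquad\sum_p|S_j\cap K_p|\ge(1-2\eta)k.\tag{2}$$
Objects in different cores are disjoint by (ii), so fewer than $\Lambda k$ cores are nonempty.

Choose $N_1$ so that $N_1$ packings suffice in the definition of admissibility for every $t\le T$, and set $N_0=\lceil N_1T\Lambda/\eta\rceil$. For each nonempty core $K_p$, let $t_p$ be the $N_1$-th largest of the $N$ numbers $|S_j\cap K_p|$. All of these numbers are at most $T$, so their sum is at most $Nt_p+N_1T$. Summing over the nonempty cores and using (2) gives
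$$N(1-2\eta)k\le N\sum_pt_p+N_1T\Lambda k.$$
Hence $\sum_pt_p\ge(1-3\eta)k>0$.

Whenever $t_p\ge1$, admissibility gives a feasible selection $I_p\subseteq K_p$ of size $\lceil t_p/c\rceil\le T$. Let $\mathcal I$ consist of these selections. Their total size is at least $(1-3\eta)k/c$. By (1) and (2), their total harm to $S_j$ is at most $(1+\eta)k$. The choice of $\eta$ completes the proof. ∎

**Proposition 5.7.** *Let $c$ be admissible and $\varepsilon\in(0,1]$. For all sufficiently large $n$, any $n$ packings of size at least $(c+3\varepsilon)n$ have a feasible selection that uses every packing.*

*Proof.* Take $\eta,T,N_0$ from Lemma 5.6, and let $W=(c+2)T$ and $\lambda=\varepsilon/W^2$. We serve the packings in rounds. When $a$ packings have been served, the *target size* is
$$\ell_a=(c+3\varepsilon)n-(c+2\varepsilon)a\ge\varepsilon n.$$
We delete objects from the unserved packings so as to maintain three invariants:

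- No remaining object overlaps an object selected so far.
- Every unserved packing satisfies $|S_j|\le\lceil\ell_a\rceil$.
- The weights $w_j=\exp(\lambda(\ell_a-|S_j|))$ of the unserved packings sum to at most $(a+1)n$.

They hold initially, once all packings have been trimmed to size $\lceil\ell_0\rceil$. For large $n$, the third invariant implies that
$$|S_j|\ge\ell_a-\lambda^{-1}\ln(n^2+n)\ge(1-\eta)\lceil\ell_a\rceil.\tag{3}$$

Suppose that at least $N_0$ packings are unserved. By (3), Lemma 5.6 applies to them with $k=\lceil\ell_a\rceil$ and gives a list $\mathcal I$. For $I\in\mathcal I$, put $x_j(I)=h_j(I)-(c+2\varepsilon)|I|$, so that $|x_j(I)|\le W$. Since $e^y\le1+y+y^2$ for $|y|\le1$, and since $|I|\ge1$, we have
$$e^{\lambda x_j(I)}-1\le\lambda\big(x_j(I)+\varepsilon\big)\le\lambda\big(h_j(I)-(c+\varepsilon)|I|\big).$$
For each $j$, the sum of the right-hand side over $\mathcal I$ is nonpositive. Hence some $I\in\mathcal I$ satisfies
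$$\sum_jw_je^{\lambda x_j(I)}\le\sum_jw_j.\tag{4}$$

Select the objects of $I$, mark their packings as served, and delete all objects that overlap them. The new weight of an unserved packing $S_j$ is exactly $w_je^{\lambda x_j(I)}$, so the total weight has not increased. Next, trim every packing that exceeds the new size limit down to that limit. A trimmed packing has weight at most $1$, so trimming adds at most $n$ to the total. As $a$ has increased by at least $1$, the invariants are restored.

Eventually fewer than $N_0$ packings are unserved. By (3), each of them has at least $(1-\eta)\varepsilon n\ge\Delta N_0$ objects, so Lemma 5.1(c) serves them all. Each round is feasible, and objects from different rounds are disjoint. Thus the whole selection is feasible. ∎

An algorithm based on this proof does not need to compute any separators. In each round, it can try all selections of size at most $T$ and take a nonempty feasible one that satisfies (4). For fixed $\mathcal O$ and $\varepsilon$, and a bounded number of parts per object, this takes polynomially many arithmetic operations and overlap tests.

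We can now prove our general theorem.

**Theorem 5.8.** *For every nonempty fat family $\mathcal O$ of objects that is closed under translation,*
$$\lim_{n\to\infty}\frac{\mathrm{RISN}_{\mathcal O}(n)}{n}=\max\{\kappa,\rho\}.$$

*Proof.* The number $\max\{\kappa,\rho\}$ is admissible, so Proposition 5.7 gives the upper bound.

For the first lower bound, take packings $A$ and $B$ as in Definition 5.2, with $|A|=\kappa$ and $|B|=\kappa(n-1)$. Place $n-1$ translates of this pair far apart. For $j<n$, let $S_j$ be the $j$-th translate of $B$, and let $S_n$ be the union of the translates of $A$. Any representatives of $S_1,\dots,S_{n-1}$ together block all of $S_n$. Hence
$$\mathrm{RISN}_{\mathcal O}(n)>\kappa(n-1).\tag{5}$$

For the second lower bound, fix $t$. There are $n$ packings of size $t$ with no independent selection larger than $u(t)$. This holds by definition if $u(t)<t$, and we can take identical packings if $u(t)=t$. Combining $\lfloor(n-1)/u(t)\rfloor$ distant translates of this configuration shows that $\mathrm{RISN}_{\mathcal O}(n)>t\lfloor(n-1)/u(t)\rfloor$. Let $n$ tend to infinity, and then take the supremum over $t$. ∎

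## 6 Ordinal Approximation

### 6.1 Many packings of rectangles

To bound the Ramsey ratio of rectangles, we use two theorems on planar digraphs.

- **Li and Mohar (2017).** If a planar digraph has no directed cycle of length at most $3$, then its vertices can be partitioned into two sets that induce acyclic subgraphs.
- **Lucchesi and Younger (1978), in planar dual form.** In a planar digraph, the least number of arcs that meet all directed cycles equals the largest number of arc-disjoint directed cycles.

Consider packings $\{Q_1(i),\dots,Q_t(i)\}$ of open rectangles, for $i\in[N]$. We view a side of $Q_a$ as a function $f$, where $f(i)$ is the coordinate of that side in $Q_a(i)$. The sequence of packings is *homogeneous* if any two parallel sides $f$ and $g$, possibly equal, satisfy two conditions:

- $f(i)\ne g(j)$, unless $f=g$ and $i=j$.
- Whether $f(i)<g(j)$ depends only on whether $i<j$, $i=j$, or $i>j$.

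In a homogeneous sequence, each side moves strictly monotonically as $i$ grows. We call it *outward* or *inward* according to whether its motion expands or shrinks its rectangle. An index $a$ is a *saddle* if two opposite sides of $Q_a$ are outward and the other two are inward.

**Lemma 6.1.** *A homogeneous sequence of $N\ge\max\{t,3\}$ packings of $t$ rectangles has an independent selection of size at least $t/2$. If there are no saddles, it has one of size at least $3t/4$.*

*Proof.* If $Q_a(1)$ and $Q_a(2)$ are disjoint for some $a$, then $Q_a(1),\dots,Q_a(N)$ are pairwise disjoint, and we are done. Assume from now on that they overlap for every $a$.

Define a digraph $D$ on $[t]$ that has an arc $a\to b$, for $a\ne b$, if $Q_a(j)$ overlaps $Q_b(i)$ whenever $i<j$. By homogeneity, this overlap occurs for all pairs $i<j$ or for none. Suppose that $a_1,\dots,a_u$ induce an acyclic subgraph and are listed so that all arcs go forward. Then $Q_{a_1}(1),\dots,Q_{a_u}(u)$ is an independent selection. It therefore suffices to find a large acyclic set in $D$.

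*Step 1: $D$ is described by a single packing.* For parallel sides, write $f\ll g$ if $f(i)<g(j)$ for all $i$ and $j$. Suppose that distinct sides $f$ and $g$ are incomparable, and that $f(1)<g(1)$. Homogeneity leaves only two possibilities:
$$f(1)<g(1)<f(2)<g(2)<\cdots\qquad\text{or}\qquad g(1)>f(1)>g(2)>f(2)>\cdots.$$
So incomparable sides move in the same direction and interlace.

Incomparability is transitive. Indeed, if $f$ and $h$ are both incomparable with an increasing side $g$, then $f(1)<g(2)<h(3)$ and $h(1)<g(2)<f(3)$. The decreasing case is symmetric. We can therefore assign integer ranks $\bar f$ to the sides so that $\bar f<\bar g$ exactly when $f\ll g$. Sides of equal rank move in the same direction. For $i<j$,
$$g(i)<f(j)\iff \bar g<\bar f,\ \text{ or }\ \bar g=\bar f\text{ and these sides are increasing}.\tag{6}$$

Let $R_a$ be the closed rectangle whose coordinates are the ranks of the sides of $Q_a$. Since $Q_a(1)$ overlaps $Q_a(2)$, opposite sides of $Q_a$ do not interlace, so $R_a$ has positive area. Since $f(1)<g(1)$ implies $\bar f\le\bar g$, the rectangles $R_a$ have disjoint interiors. Each line that contains a side of some $R_a$ has a *direction*, perpendicular to the line, namely the direction in which the sides of that rank move.

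Say that a line *divides* $R_a$ and $R_b$ if it contains a side of each and they lie on opposite sides of it. Two of the rectangles that touch have at least one dividing line. Applying (6) to the four inequalities that express the overlap of $Q_a(j)$ and $Q_b(i)$, we obtain:

> $a\to b$ is an arc if and only if $R_a$ and $R_b$ touch, and every line dividing them is directed from $R_a$ to $R_b$.

*Step 2: $D$ has no directed cycle of length at most $3$.* The rectangles on such a cycle would touch pairwise, so they would share a point $z$. All lines dividing two of them pass through $z$. For $a$ on the cycle, let $\psi_1(a)$ be $-1$, $0$, or $1$ according to whether $R_a$ lies behind, straddles, or lies ahead of the vertical line through $z$. Here "behind" and "ahead" refer to the direction of the line. Define $\psi_2$ in the same way for the horizontal line.

Along an arc, at least one of $\psi_1,\psi_2$ increases by $2$, and neither decreases by $2$. So $\psi_1+\psi_2$ strictly increases all the way around the cycle, which is impossible.

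*Step 3: $D$ is planar.* For an arc $a\to b$, the set $R_a\cap R_b$ is a segment or a common corner. Let the *contact point* of the arc be the midpoint of this segment, or this corner. A midpoint lies in no third rectangle. At a corner, the directions of the two dividing lines determine the quadrants occupied by the tail and the head of the arc. Thus different arcs have different contact points. Draw each arc by straight segments from the center of $R_a$ to its contact point and on to the center of $R_b$. This drawing has no crossings.

The theorem of Li and Mohar now gives an acyclic set of size at least $t/2$.

*Step 4: The case without saddles.* The contact point of an arc leaving $a$ lies only on outward sides of $R_a$, and that of an arc entering $a$ lies only on inward sides. As $a$ is not a saddle, its outward sides are consecutive along the boundary of $R_a$. Hence the arcs leaving $a$ are consecutive around $a$ in the drawing. We can therefore split each vertex $a$ into a new arc $a^-\to a^+$ while preserving planarity, where $a^-$ takes the incoming arcs and $a^+$ takes the outgoing ones.

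By Step 2, every directed cycle of the resulting digraph uses at least four of the $t$ new arcs. By the Lucchesi–Younger theorem, some set of at most $t/4$ arcs meets all directed cycles. Any old arc $a^+\to b^-$ in this set can be replaced by $a^-\to a^+$, which lies on every directed cycle through it. Deleting the corresponding vertices from $D$ leaves an acyclic set of size at least $3t/4$. ∎

A *halved rectangle* is an open rectangle $(x^-,x^+)\times Y$ with the two parts $(x^-,x+s)\times Y$ and $(x,x^+)\times Y$, where $x^-<x<x+s<x^+$. Such an object arises when we cut a plot vertically in two, and wrap the plot and both halves.

**Lemma 6.2.** *For every $t$ there is an $N$ such that*

*(a) any $N$ packings of $t$ rectangles have an independent selection of size at least $t/2$;*

*(b) any $N$ packings of $t$ squares have an independent selection of size at least $3t/4$;*

*(c) any $N$ packings of $t$ halved rectangles have a feasible selection of size at least $3t/4$.*

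*Proof.* Move all sides of all rectangles and parts inward by the same tiny amount. Then translate each rectangle, together with its parts, by a much smaller generic vector. This changes no overlap relation, keeps squares square, and makes the coordinates of parallel sides distinct. Label the rectangles of each packing arbitrarily.

Color each pair $i<j$ by the relative order of all $x$-coordinates, and of all $y$-coordinates, that occur in packings $i$ and $j$. The number of colors depends only on $t$. For large $N$, Ramsey's theorem gives a homogeneous subsequence of length $\max\{t,3\}$, and Lemma 6.1 yields (a).

At a saddle, one of the width and the height increases while the other decreases. This cannot happen for squares, so (b) follows.

For (c), include the sides of the parts in the coloring. If the two vertical sides of $Q_a$ move in the same direction, then $a$ is not a saddle. Otherwise, one of them moves in the same direction as the two inner sides, which are a fixed distance apart. In this case, replace $Q_a$ in every packing by the part that has this side. The resulting sequence is homogeneous and has no saddles, and its independent selections are feasible for the original packings. ∎

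### 6.2 The full share

**Lemma 6.3.** *For every $r\ge1$, the family of $r$-fat rectangles has crowding number $2$.*

*Proof.* Arbitrarily many tiny disjoint squares can straddle the common side of two adjacent squares, so $\kappa\ge2$.

Now fix three disjoint $r$-fat rectangles, and let $B$ be a packing whose members overlap all three. If the $x$-projections of the three rectangles have no common point, then the $x$-projection of every member of $B$ contains their leftmost right endpoint. If the same is true of the $y$-projections, then all members of $B$ share a point, so $|B|\le1$.

Otherwise, we may assume that the three $x$-projections have a common point, so the three rectangles lie one above another. Let $d$ be the height of the middle one. It is covered by $\lceil r\rceil$ disks of radius $d$, and every member of $B$ overlaps it and has height at least $d$. By Lemma 5.1(a), $|B|\le\lceil r\rceil\Delta$. Hence $\kappa<3$. ∎

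We are now ready for our first threshold.

**Theorem 6.4.** *For every fixed $r\ge1$,*
$$2n-1\le\mathrm{RISN}(r,n)\le(2+o(1))n.$$
*Consequently, for every $\varepsilon>0$ there is an $n_0=n_0(r,\varepsilon)$ such that every instance with $r$-fat rectangular plots and $n\ge n_0$ agents has an allocation that gives each agent $i$ value at least $\mathrm{MMS}_i^{\lceil(2+\varepsilon)n\rceil}$.*

*Proof.* We have $\kappa=2$ by Lemma 6.3 and $\rho\le2$ by Lemma 6.2(a). The bounds follow from (5) and Theorem 5.8.

The wraps of an agent's MMS-plots form a packing of $r$-fat rectangles. A rainbow independent set of these packings gives each agent one of her MMS-plots, and the chosen plots are separated. ∎

By Theorem 4.1, the coefficient $2$ is optimal even if agents may receive plots other than their MMS-plots.

### 6.3 A constant fraction of the share

Suppose that all sides of all objects have lengths between $s$ and $3s$. Then an object overlaps only boundedly many members of any packing, so $\kappa=0$. By Lemma 6.2, the number $c=4/3$ is then admissible, both for squares and for halved rectangles. In particular, Theorem 5.8 and Lemma 4.2 show that the rainbow-independent-set number of unit squares is $(4/3+o(1))n$.

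To use this for land division, we show that an agent either has much of her value in small plots, or has so many acceptable plots that she can be served last.

Fix $\varepsilon\in(0,1]$, let $k=\lceil(4/3+\varepsilon)n\rceil$, and fix a maximin partition for each agent. By lowering and rescaling densities, we may assume that each agent values each of her MMS-plots at exactly $1$ and has no other value. (An agent whose share is $0$ may be assigned any such density.)

In each of the following two proofs, some MMS-plots will contain a small rectangle called their *peak*. An agent is *peaked* if at least $(4/3+\varepsilon/2)n$ of her MMS-plots have a peak, and *spread* otherwise. A spread agent has at least $\varepsilon n/2$ MMS-plots without a peak. When we apply Proposition 5.7 to the peaked agents, we duplicate packings if necessary so that there are $n$ of them.

**Theorem 6.5.** *Let $U$ be the family of $r$-fat rectangles, and let $\varepsilon\in(0,1]$. For all sufficiently large $n$, every instance has an allocation that gives each agent $i$ value at least $\beta\cdot\mathrm{MMS}_i^{\lceil(4/3+\varepsilon)n\rceil}$, where $\beta=1/(32\lceil r\rceil\lceil40/\varepsilon\rceil)$.*

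*Proof.* Let $M=\lceil40/\varepsilon\rceil$. Each MMS-plot is a union of $\lceil r\rceil$ squares, so it contains a square of value at least $1/\lceil r\rceil$. Segal-Halevi et al. (2017) proved that a square of value $V$ contains, for every $m$, some $m$ squares with disjoint interiors, each of value at least $V/(2m)$. Taking $m=4M$, we obtain $4M$ squares of value at least $4\beta$ in each MMS-plot. If one of them has side at most $2s$, we call it the peak.

If there is no peak, choose a most valuable quadrant in each of the $4M$ squares. At least $M$ of these quadrants occupy the same position in their squares, say the lower left. As the quadrants have side greater than $s$, these $M$ quadrants are separated. Thus each spread agent has at least $M\varepsilon n/2\ge20n$ separated squares of value at least $\beta$.

The wraps of the peaks are squares with sides in $(s,3s]$. By Proposition 5.7 with $c=4/3$, we can give each peaked agent one of her peaks so that the chosen peaks are separated.

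On the wrap of a chosen peak, place an evenly spaced $4\times4$ grid of points that includes its corners. Every open square of side greater than $s$ that overlaps this wrap contains a grid point. So each chosen peak rules out at most $16$ squares of each spread agent, and at least $4n$ of her squares remain. The bound $\mathrm{RISN}(1,n)\le4n-5$ of Elkind et al. (2023), applied to the wraps of the remaining squares, serves all spread agents. ∎

Arbitrary rectangles are not fat, but the same threshold holds for them.

**Theorem 6.6.** *Let $U$ be the family of all rectangles, and let $\varepsilon\in(0,1]$. For all sufficiently large $n$, every instance with a rectangular land has an allocation that gives each agent $i$ value at least $(\varepsilon/384)\cdot\mathrm{MMS}_i^{\lceil(4/3+\varepsilon)n\rceil}$.*

*Proof.* Let $\beta=\varepsilon/192$. Cut the land into a grid of $s\times s$ cells, where the last row and the last column may be narrower. If the intersection of an MMS-plot with some cell has value at least $\beta$, we call one such intersection its peak.

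*Peaked agents.* Cut each peak vertically into two halves of equal value. Wrapping gives halved rectangles with sides in $(s,2s]$. By Proposition 5.7 with $c=4/3$, we can give each peaked agent one half of one of her peaks, so that these plots are separated. Each of them has value at least $\beta/2$ and lies in a single cell.

*Candidates for spread agents.* For a spread agent, count only the value in her MMS-plots without a peak. This value is at least $96\beta n$ in total. Each cell is worth less than $\beta$, since its interior meets at most one of her MMS-plots.

We use a simple observation. Suppose that a sequence of nonnegative terms, each less than $b$, has sum $V$. Then it contains $\lfloor V/(3b)\rfloor$ blocks of consecutive terms, each of sum at least $b$, with a skipped term between successive blocks. Indeed, a greedily formed block and the term after it have sum less than $3b$.

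Call a row *heavy* if it is worth at least $3\beta$ to the agent, and consider two cases.

*Case 1:* The heavy rows are worth at least $48\beta n$ in total. Then the heavy rows of one parity are worth at least $24\beta n$. A heavy row of value $V$ contains $\lfloor V/(3\beta)\rfloor\ge V/(6\beta)$ blocks of cells, each of value at least $\beta$. We call these blocks *bars*. Using only the rows of that parity, the agent obtains at least $4n$ bars.

*Case 2:* The other rows are worth at least $48\beta n$ in total. Apply the observation to the sequence of rows with $b=3\beta$, counting heavy rows as $0$. The agent obtains at least $4n$ blocks of entire rows, each of value at least $3\beta$. We call these blocks *slabs*.

In either case, we refer to the agent's bars or slabs as her *candidates*.

*Allocation.* Two rectangular blocks of cells are separated if a whole row or column lies between them. Otherwise, we say that they *clash*. Treat each cell containing a peaked agent's plot as an allocated bar of length $1$, and discard the candidates that clash with it. Next, repeatedly allocate a remaining bar with the fewest cells to its owner. When no bars remain, repeatedly allocate a remaining slab with the fewest rows. After each step, discard the owner's other candidates and all candidates that clash with the allocated one.

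A bar of $\ell$ cells clashes only with candidates that meet the surrounding block of $3$ rows and $\ell+2$ columns. This block meets at most two slabs of any one agent. It also meets at most two of the rows that contain an agent's bars, and in each such row it meets at most two of her bars of length at least $\ell$. Similarly, a slab of $\ell$ rows clashes with at most two of an agent's slabs that have at least $\ell$ rows.

Thus each served agent costs every unserved agent at most four candidates. Every spread agent started with at least $4n$ candidates, so all of them are served. ∎

By Theorem 4.3, the coefficient $4/3$ in Theorems 6.5 and 6.6 cannot be lowered, whatever positive fraction of the share we ask for.

## 7 Conclusion and Future Work

For squares and fat rectangles, the ordinal maximin share has three regimes as the number of agents grows. If $k/n$ tends to a limit below $4/3$, no positive fraction of the share can be guaranteed. Between $4/3$ and $2$, a constant fraction can be guaranteed, but the full share cannot. Above $2$, every agent can receive her full share.

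Our upper bounds are asymptotic, and because they rely on Ramsey's theorem, the error terms decay very slowly. We have not determined the exact value of $\mathrm{RISN}(r,n)$. The crowding construction shows that $\mathrm{RISN}(r,n+1)\ge\mathrm{RISN}(r,n)+2$: add a distant pair of adjacent squares to every packing, and let the new packing consist of tiny squares that straddle the pair. Since $\mathrm{RISN}(r,2)=\lceil r\rceil+2$ (Elkind et al., 2023), it follows that $\mathrm{RISN}(r,n)\ge2n+\lceil r\rceil-2$. So the lower-order term does depend on $r$.

**Open question 7.1.** Is $\mathrm{RISN}(1,n)=2n-1$ for all $n$? Is $\mathrm{RISN}(r,n)-2n$ bounded for every fixed $r$?

We also leave open the sharp threshold for the full share with arbitrary rectangles, and the best attainable fraction in the middle regime. Finally, Theorem 5.8 applies to disks, to rotated squares, and to the rounded shapes that arise when separation is measured in the Euclidean norm. For each of these families, it reduces the asymptotic problem to computing $\kappa$ and $\rho$.
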